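\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{({\mathbb C}^\star)}
\def\Lie{\mathfrak t}

\begin{document}

\begin{center}{\Large \sc Topology of sch\"on complete intersections\\ via vector fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}\small
{\sc Abstract.} Esterov proved that the tropicalization of a Newtonian sch\"on complete intersection, together with its singularities, determines its Euler characteristic, and that deformations preserving these data preserve the diffeomorphism type. We give a short direct proof of this theorem, and of the accompanying theorem on Betti numbers.

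The Euler characteristic comes from one application of the Poincar\'e--Hopf theorem, with no recursion and no auxiliary generic equations. The argument also covers non-Newtonian complete intersections, and corrects the sign of the Milnor numbers in the original formula.
\end{quote}

\tableofcontents

\section{Introduction}

The Bernstein--Kouchnirenko--Khovanskii (BKK) formula \cite{kh} gives the Euler characteristic of a nondegenerate complete intersection in an algebraic torus. Esterov \cite{e24} extended it to systems of equations whose initial segments define sch\"on varieties \cite{tev}, possibly with isolated singularities. Such systems describe, for instance, all hyperplane arrangement complements.

Our aim is a simpler proof of this main result, \cite[Theorem 1.17]{e24} (Theorem \ref{thmain} below). We also reprove the other principal theorem of that paper, \cite[Theorem 1.5]{e24} (Theorem \ref{thconn} below). We use the definitions of \cite{e24}, but none of its results.

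\subsection{The setting}
Let $T\simeq\CC^n$ be a torus with character lattice $M$. A {\it complete intersection} is a tuple of Laurent polynomials $f=(f_1,\ldots,f_k)$, $k\leqslant n$, such that each set
$$V_i:=\{f_1=\cdots=f_i=0\}\subset V_0:=T$$
has pure codimension $i$. Only the restrictions $f_i|_{V_{i-1}}$ will matter. A point of $V_i$ is {\it singular} if $df_1,\ldots,df_i$ are linearly dependent there.

Let $X\supset T$ be a smooth complete toric variety with a fan $\Sigma$. The components $D_l$ of its boundary $D:=X\setminus T$ are indexed by the primitive generators $l\in M^*$ of the rays of $\Sigma$. Our sign convention is that the character $x^a$ has a pole of order $l(a)$ along $D_l$. A bar denotes the closure in $X$.

\begin{defin}\label{defsci}
1. The compactification $X$ is {\it tropical} for $f$, if each $\bar V_i$ meets each orbit in codimension $i$ or not at all.

2. We call $f$ a {\it sch\"on complete intersection} (SCI), if moreover, at all points of $\bar V_i\cap D$ and for all $i$, the set $\bar V_i$ is smooth, is transversal to the orbit of the point, and has multiplicity one in the divisor of $f_i$ on $\bar V_{i-1}$.
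\end{defin}

\subsection{Betti numbers}
For an SCI, each component $\alpha$ of $\bar V_{i-1}\cap D$ lies in a unique divisor $D_{l_\alpha}$. Let $m_{i,\alpha}\in\Z$ be the order of the pole of $f_i|_{V_{i-1}}$ along $\alpha$. The {\it Newton polyhedron} of $f_i$ is
$$N_i:=\{a\in M\otimes\R\ |\ l_\alpha(a)\leqslant m_{i,\alpha}\mbox{ for all }\alpha\}.$$

\begin{theor}[Esterov]\label{thconn} Let $f$ be an SCI.

1. Each $V_i$ has finitely many singular points.

2. If $N_1,\ldots,N_k$ have dimension $n$, then the restriction $H^j(T;\Z)\to H^j(V_k;\Z)$ is an isomorphism for $j<n-k$. Hence, for $k<n$, the set $V_k$ is connected, and it is irreducible unless it is a singular curve.
\end{theor}

\subsection{Tropical data}
\begin{defin}
1. The {\it tropical fan} $F_i$ consists of the codimension $i$ cones of $\Sigma$ whose orbits meet $\bar V_i$, weighted by the intersection numbers.

2. An SCI is {\it Newtonian}, if $m_{i,\alpha}$ depends only on $i$ and $l_\alpha$. The equalities $m_i(l_\alpha)=m_{i,\alpha}$ then define a function $m_i:F_{i-1}\to\R$, linear on every cone. The collection $(F_i,m_i)$ is the {\it tropicalization} of $f$.
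\end{defin}
These notions do not depend on $X$ (Remark \ref{remindep}). We extend each $m_i$ to a function linear on all cones of $\Sigma$, by giving it arbitrary integer values at the remaining generators $l$.

Recall the {\it corner locus} $\delta m\cdot F$ of such a function $m$ on a tropical fan $F$ composed of $j$-dimensional cones $\sigma\in\Sigma$ with weights $F(\sigma)$, see \cite{ar}. Its weight at a $(j-1)$-dimensional cone $\tau\in\Sigma$ is
\begin{equation}\label{eqcorner}
\sum\nolimits_l\,(m-m_\tau)(l)\cdot F(\tau+\R_+l).
\end{equation}
Here $m_\tau$ is any integer linear function equal to $m$ on $\tau$, and $l$ runs over the generators such that $\tau+\R_+l$ is a $j$-dimensional cone of $\Sigma$. Applying $n$ operators of the form $\delta m$ to $F_0=\R^n$ produces the origin with an integer weight. We evaluate a power series in $\delta m_1,\ldots,\delta m_k$ by replacing each monomial of degree $n$ with this weight, and the other monomials with $0$.

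\subsection{The main theorem}
The meaning of a deformation preserving singularities is left implicit in \cite{e24}. We understand it as follows.

\begin{defin}\label{defdef}
A {\it deformation} is a family of SCIs $f^t$, with monomials in a fixed finite set and coefficients smoothly depending on $t$ in an interval $I\subset\R$. It {\it preserves singularities}, if the family $V_k^t$ is locally trivial at each singular point $p$ of each member $V_k^{t_0}$. That is, a neighborhood of $(p,t_0)$ in its total space is the image of a neighborhood of $(p,t_0)$ in $V_k^{t_0}\times I$ under a homeomorphism over $I$, which outside $p\times I$ is a diffeomorphism between sets of nonsingular points.
\end{defin}
Families over a connected complex variety reduce to this case by restriction to paths.

\begin{theor}[Esterov]\label{thmain} Let $f$ be a Newtonian SCI.

1. Deformations preserving the tropicalization and the singularities preserve the diffeomorphism type of $V_k$.

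2. If $\mu_p$ denotes the Milnor number of a singular point $p\in V_k$, then the Euler characteristic of $V_k$ is
\begin{equation}\label{eqmain}
e(V_k)=\frac{\delta m_k}{1+\delta m_k}\cdots\frac{\delta m_1}{1+\delta m_1}-(-1)^{n-k}\sum\nolimits_p\mu_p.
\end{equation}
\end{theor}
In Part 1, the map identifying nearby members is a diffeomorphism outside the singular points. Near these points it coincides with the given local trivializations, so it is smooth everywhere if they are.

\begin{exa}
In \cite{e24}, the Milnor numbers are printed with the opposite sign. To see which sign is right, take the curve $(x-1)(y-1)=0$ in $\CC^2$. It consists of two copies of $\C^\star$ meeting at a node, so $e=-1$ and $\mu=1$. The first term of (\ref{eqmain}) is minus the lattice area of the unit square, and indeed $-1=-2+1$.
\end{exa}

\begin{rem}
1. The proof of (\ref{eqmain}) in \cite{e24} replaces the equations one at a time with generic polynomials. It computes each jump of the Euler characteristic from Milnor fibers of meromorphic germs at the boundary, and solves the resulting recursion by a double induction. We instead look at the elements of the Lie algebra of $T$ that are tangent to $\bar V_k$. They form a vector bundle, whose Euler number can be computed in two ways, giving the two sides of the formula.

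2. Computing with Chern classes goes back to Khovanskii's proof of the BKK formula \cite{kh}. For smooth sch\"on varieties, the closest works are those of Huh \cite{huh} and Gross \cite[Section 3]{gross}. The latter expresses the $\chi_y$-genus through the conormal bundle; for smooth Newtonian SCIs this genus is computed in \cite[Section 3]{e25}. In the smooth case, our bundle is the logarithmic tangent bundle, and Step 3 in Section \ref{seuler} proves the known logarithmic Gauss--Bonnet formula for it (see e.g. \cite{silv}).

3. Replacing singular points with their Milnor fibers is the idea behind the GSV index \cite{gsv} and the Seade--Suwa formula for compact local complete intersections \cite{ss}. We borrow this idea and those in (2), but use none of these formulas.

4. For Theorem \ref{thconn}, the proof of Part 1 and the auxiliary function $g$ in Part 2 are Esterov's. He resolves the indeterminacy of $g$ by a singular blow-up and develops Morse theory on the result. We write down one vector field at infinity, which makes the classical argument of Lefschetz \cite{lam} applicable, as it is to Broughton's tame polynomials \cite{br}.
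\end{rem}

\subsection{The plan}
Section \ref{sdef} describes an SCI near the boundary and proves Theorems \ref{thconn}.1 and \ref{thmain}.1. Section \ref{sconn} proves Theorem \ref{thconn}.2, and Section \ref{seuler} proves Theorem \ref{thmain}.2. The last two proofs depend only on Section \ref{sbound}. Section \ref{sdisc} comments on the hypotheses.

\section{The boundary and deformations}\label{sdef}

\subsection{Local structure of an SCI}\label{sbound}
By transversality, near a point $p\in\bar V_{i-1}\cap D$ we can choose coordinates $z_1,z_2,\ldots$ on $\bar V_{i-1}$ so that $z_1,\ldots,z_q$ are local equations of the components of $D$ through $p$. Definition \ref{defsci} then says that
\begin{equation}\label{eqlocal}
f_i=s\cdot z_1^{-b_1}\cdots z_q^{-b_q},
\end{equation}
where the $b_j$ are the respective numbers $m_{i,\alpha}$, and the holomorphic function $s$ is a local equation of $\bar V_i$. Either $s(p)\ne0$, or $ds,dz_1,\ldots,dz_q$ are linearly independent at $p$.

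Thus $\bar V_i$ is the zero divisor of $f_i$ regarded as a section of the line bundle
$$L_i:=\mathcal O\Bigl(\sum\nolimits_\alpha m_{i,\alpha}\,\alpha\Bigr)\quad\mbox{on }\bar V_{i-1}.$$
This bundle is canonically trivial over $V_{i-1}$.

\begin{proof}[Proof of Theorem \ref{thconn}.1]
By (\ref{eqlocal}) and induction on $i$, the set $V_i$ has no singular points near $D$. So its singular locus is a compact affine variety, hence finite.
\end{proof}

These points are therefore isolated complete intersection singularities (ICIS). We need only the following classical facts about them.

\begin{theor}[Milnor, Hamm; see \cite{hamm} or {\cite[Chapters 2 and 5]{loo}}]\label{thhamm}
Let a germ $h:(\C^n,p)\to(\C^k,0)$ define an ICIS of dimension $d=n-k$, and let $B$ be a sufficiently small closed ball centered at $p$ (a {\rm Milnor ball}).

1. The set $B\cap\{h=0\}$ is contractible and transversal to all spheres in $B$ centered at $p$.

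2. For a sufficiently small regular value $\varepsilon$ of $h|_B$, the {\rm Milnor fiber} $B\cap\{h=\varepsilon\}$ is homotopy equivalent to a bouquet of $\mu_p$ spheres of dimension $d$. If $d=0$, then $\mu_p+1$ is the multiplicity of $p$.

3. If $U=\{h_1=\cdots=h_{k-1}=0\}$ is nonsingular outside $p$, then one can take $\varepsilon=(0,\ldots,0,t)$ with any small $t\ne0$, and $B\cap U\cap\{|h_k|\leqslant|t|\}$ is contractible.
\end{theor}

To measure the distance to the boundary, we fix a smooth function $r:X\to\R_{\geqslant0}$: the squared norm of the canonical section of $\mathcal O(D)$ in some Hermitian metric. Where $D$ is given by $z_1\cdots z_q=0$ in local coordinates, we have
\begin{equation}\label{eqr}
\log r=\log|z_1|^2+\cdots+\log|z_q|^2+(\mbox{a smooth function}).
\end{equation}

\subsection{Deformations}
We first check that all members of a deformation can be studied in one compactification. This is a routine property of the definitions (cf. \cite{tev}, \cite{lq}).

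\begin{rem}\label{remindep}
A smooth compactification is tropical exactly when the tropical variety of each $V_i$ is a union of cones of its fan \cite[Section 6.4]{ms}. Two such compactifications are dominated by a third, so it suffices to compare them along a toric morphism $\pi:X'\to X$. Note that $\pi$ maps each orbit submersively onto an orbit.

Assume by induction that the first $i-1$ equations are sch\"on in both, and that the closure of $V_{i-1}$ in $X'$ is $\pi^{-1}\bar V_{i-1}$. Since $X$ is tropical, the section $f_i$ of $L_i$ vanishes identically on no component of a stratum $\bar V_{i-1}\cap(\mbox{orbit})$. Hence the same holds for its pullback. So $L_i'=\pi^*L_i$, and the closure of $V_i$ in $X'$ is $\pi^{-1}\bar V_i$. The section vanishes transversally on all boundary strata if and only if its pullback does. Thus being sch\"on, being Newtonian, and the functions $m_i$ are the same for $X$ and $X'$.
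\end{rem}

Let $f^t$, $t\in I$, be a deformation with constant tropicalization. Fix one $X$ for all of its members, and set $\mathcal V_i:=\{(x,t)\,|\,x\in\bar V_i^t\}\subset X\times I$.

\begin{lemma}\label{lfamily}
The set $\mathcal V_i$ is closed. Near each of its points $(p,t_0)$ with $p\in D$, there are holomorphic coordinates $y_1,\ldots,y_i,z_1,\ldots,z_{n-i}$ on $X$, smoothly depending on $t$, in which $\bar V_i^t=\{y=0\}$ and $D=\{z_1\cdots z_q=0\}$.
\end{lemma}
\begin{proof}
This is clear for $i=0$. Take such coordinates for $\mathcal V_{i-1}$ at $(p,t_0)$, and consider
$$s(z,t):=z_1^{b_1}\cdots z_q^{b_q}\cdot f_i^t|_{y=0},$$
with the exponents from (\ref{eqlocal}). These are values of $m_i$, so they do not depend on $t$. Thus $s$ is holomorphic in $z$ for every $t$, and smooth in $(z,t)$ outside $D$. The Cauchy formula expresses $s$ through its values on a small torus $|z_1|=|z_2|=\cdots=\eta$, which misses $D$. So $s$ is smooth in $(z,t)$ at $D$ as well.

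Hence $\mathcal V_i$ is locally cut out in $\mathcal V_{i-1}$ by a continuous function ($s$ near $D$, and $f_i^t$ elsewhere), so it is closed. If $s$ vanishes at $(p,t_0)$, then $ds,dz_1,\ldots,dz_q$ are independent there, and $y_i:=s$ can replace one of the coordinates $z_j$ with $j>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}.1]
Fix $t_0$. We lift the vector field $\partial/\partial t$ to $\mathcal V_k$ near every point of $\bar V_k^{t_0}$:

-- at boundary points, by the coordinates of Lemma \ref{lfamily}, tangentially to each $D_l\times I$;

-- at nonsingular points of $V_k^{t_0}$, by the implicit function theorem;

-- at singular points, by the trivializations of Definition \ref{defdef}.

\noindent Glue the lifts by a partition of unity, leaving those of the third kind unchanged near the singular points. Since $\mathcal V_k$ is closed, it is proper over $I$. So the flow identifies $\bar V_k^{t_0}$ with $\bar V_k^t$ for all $t$ close to $t_0$, and it preserves $D$. It remains to recall that $I$ is connected.
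\end{proof}

\section{A Lefschetz argument for Betti numbers}\label{sconn}

\begin{utver}\label{plef}
If $N_i$ has dimension $n$, then $H^j(V_{i-1},V_i;\Z)=0$ for $j\leqslant n-i$.
\end{utver}
The isomorphisms in Theorem \ref{thconn}.2 follow by the exact sequences of these pairs. Irreducibility follows from connectedness: a complete intersection of dimension at least 2 with isolated singularities is normal by Serre's criterion.

\begin{proof}
Set $U:=V_{i-1}$. Take a rational interior point $a\in N_i$ and an integer $\nu>0$ with $\nu a\in M$. The function
$$g:=f_i^\nu/x^{\nu a}:U\to\C$$
has the zero set $V_i$, and a pole of order $\nu(m_{i,\alpha}-l_\alpha(a))>0$ along every boundary component $\alpha$. Write $U_\varepsilon:=\{|g|\leqslant\varepsilon\}$, so that $U_0=V_i$.

\vspace{1ex}

{\it Step 1: a vector field at infinity.} By (\ref{eqlocal}), after absorbing an invertible factor into $z_1$, near any boundary point we have
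$$g=z_1^{-c_1}\cdots z_q^{-c_q}\quad\mbox{or}\quad g=z_1^{-c_1}\cdots z_q^{-c_q}\,z_{q+1}^\nu,\qquad c_j>0.$$
In both cases, the field $w=c_1^{-1}z_1\,\partial/\partial z_1$ satisfies $dg(w)=-g$. Regard its complex multiples $\zeta w$ as real vector fields. By (\ref{eqr}), we have $d\log r(\zeta w)=2\,{\rm Re}\,\zeta/c_1+O(|\zeta z_1|)$. Gluing finitely many such fields by a partition of unity, we obtain constants $r_0,C>0$ and a smooth field $w$ on $U\cap\{r\leqslant r_0\}$ such that
\begin{equation}\label{eqw}
dg(w)=-g,\qquad d\log r(w)\geqslant 1/C,\qquad |d\log r(\zeta w)|\leqslant C|\zeta|\ \mbox{ for }\zeta\in\C.
\end{equation}

{\it Step 2: $H^j(U,U_\varepsilon)=0$ for $j\leqslant n-i$ and small $\varepsilon>0$.} Count the singular points of $U$ among the critical points of $g$. Being algebraic, $g$ has finitely many critical values. By (\ref{eqw}), the critical points with a given nonzero value form a compact affine variety, so they are finite in number.

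A vector field $\eta$ on $\C^\star$ lifts near infinity to $-(\eta(g)/g)\,w$. By (\ref{eqw}), trajectories of this lift cannot reach $D$ in finite time while $g$ stays in a compact subset of $\C^\star$. Hence Ehresmann's fibration theorem applies to $g$ over $\C^\star$ as if $g$ were proper, and we can argue as in \cite[Section 5]{lam}.

Choose small disjoint discs $\Delta_c$ around the nonzero critical values $c$, and join points $t_c\in\partial\Delta_c$ to the disc $\{|t|\leqslant\varepsilon\}$ by disjoint arcs outside the discs. The plane deformation retracts onto the union of the discs and arcs, and $g$ is a fibration outside the interiors of the discs. Over $\Delta_c$, it becomes a trivial fibration once we remove Milnor balls $B_p$ around the critical points. So homotopy lifting and excision give
$$H^j(U,U_\varepsilon)=\bigoplus_c H^j\bigl(g^{-1}\Delta_c,\,g^{-1}t_c\bigr)=\bigoplus_c\bigoplus_{g(p)=c} H^j\bigl(B_p\cap g^{-1}\Delta_c,\,B_p\cap g^{-1}t_c\bigr).$$
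By Theorem \ref{thhamm}, each pair on the right consists of a contractible set and a bouquet of $(n-i)$-spheres. Its cohomology is thus concentrated in degree $n-i+1$.

\vspace{1ex}

{\it Step 3: passing to $\varepsilon=0$.} Let $K:=U\cap\{r\geqslant r_0\}$. By (\ref{eqw}), the flow of $w$ brings every point outside $K$ transversally to $\{r=r_0\}$ in finite time, without increasing $|g|$. This deformation retracts $(U,U_\varepsilon)$ onto the compact pair $(K,K\cap U_\varepsilon)$ for all $\varepsilon\geqslant0$ at once. \v{C}ech cohomology turns decreasing intersections of compact pairs into direct limits \cite[Chapter 6]{sp}, and equals singular cohomology for the semialgebraic pairs $(U,U_\varepsilon)$. Therefore
$$H^j(U,U_0)=\varinjlim\nolimits_{\varepsilon\to0}H^j(U,U_\varepsilon)=0\quad\mbox{for }j\leqslant n-i,$$
as claimed.
\end{proof}

\section{The Euler characteristic as an Euler number}\label{seuler}

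\subsection{A formula for every SCI}
Write $V:=V_k$, $d:=n-k$ and $\lambda_i:=c_1(L_i)$.

\begin{theor}\label{thchern} For every SCI, Newtonian or not,
$$e(V)+(-1)^d\sum\nolimits_p\mu_p=\int_{[\bar V]}\frac{1}{(1+\lambda_1)\cdots(1+\lambda_k)}.$$
\end{theor}
\begin{proof}
For $d=0$, both sides count the points of $V$ with multiplicities. Assume $d>0$. If $V$ is smooth, skip Step 1 and take $Z=V$, $B=\varnothing$, $\rho=0$.

\vspace{1ex}

{\it Step 1: smoothing.} Let $B\subset T$ be the union of disjoint Milnor balls $B_p$ around the singular points of $V$. Let $\rho:T\to[0,1]$ be a smooth function, supported in the interior of $B$ and equal to 1 on smaller concentric balls $B_p'$. For a small regular value $\varepsilon\in\C^k$ of $f$, set
$$Z:=\{x\in T\ |\ f(x)=\rho(x)\,\varepsilon\}.$$
In the closed shells between $\partial B_p'$ and $\partial B_p$, the differential $df$ has rank $k$ along $V$, and $V$ is transversal to the concentric spheres. These conditions survive a small perturbation. So $Z$ is a smooth manifold, $df$ has rank $k$ at all of its points, and $Z\cap B_p$ is the Milnor fiber $B_p'\cap\{f=\varepsilon\}$ with a collar attached. By Theorem \ref{thhamm},
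\begin{equation}\label{eqsmooth}
e(Z)=e(V)+(-1)^d\sum\nolimits_p\mu_p.
\end{equation}

The tangent bundle $TZ=\ker(df-\varepsilon\,d\rho)$ equals $\ker df$ outside the shells, and is close to it inside them. We identify the two by orthogonal projection. This orients the closed manifold $\bar Z$, which coincides with $\bar V$ outside $B$. The classes $[\bar Z]$ and $[\bar V]$ are equal in $H_{2d}(\bar V\cup B)$, because they are equal modulo $B$, and $H_{2d}(B)=0$. We extend each $L_i$ to $\bar V\cup B$ by declaring it trivial over $V\cup B$.

\vspace{1ex}

{\it Step 2: a flag of bundles.} An element $\xi$ of the Lie algebra $\Lie$ of $T$ defines a vector field on $X$. For $x\in\bar Z$, define subspaces $\Lie=E_0(x)\supset\cdots\supset E_k(x)$ by
$$E_i(x):=\begin{cases}\{\xi\ |\ \xi(x)\in\ker(df_1,\ldots,df_i)\}&\mbox{if }x\in Z,\\ \{\xi\ |\ \xi(x)\in T_x\bar V_i\}&\mbox{if }x\notin{\rm supp}\,\rho.\end{cases}$$
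The two rules agree where both apply. The vectors $\xi(x)$ fill the tangent space to the orbit of $x$, so in the second case the map $\Lie\to T_xX/T_x\bar V_i$ is surjective by transversality. Hence $E_i$ is a complex subbundle of corank $i$ in $\bar Z\times\Lie$.

Outside ${\rm supp}\,\rho$, the quotient $E_{i-1}/E_i$ is the normal bundle of $\bar V_i$ in $\bar V_{i-1}$, and the derivative of the section $f_i$ identifies it with $L_i$. Over $Z$, this identification extends as the trivialization by $df_i$. So, by the Whitney formula, the rank $d$ bundle $E:=E_k$ has the total Chern class $\prod_i(1+\lambda_i)^{-1}$. Since $[\bar Z]=[\bar V]$, the right hand side of the theorem is the Euler number of $E$.

\vspace{1ex}

{\it Step 3: the Euler number of $E$ is $e(Z)$.} In a toric chart $\C^n\subset X$, elements of $\Lie$ have the form $\xi=\sum\xi_jz_j\,\partial/\partial z_j$ with constant $\xi_j$. By (\ref{eqr}),
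$$d\log r(\xi)=2\,{\rm Re}\sum\nolimits_j\xi_j+du(\xi)$$
for a smooth function $u$ on the chart. So $d\log r$ extends to a smooth section $\theta$ of the real dual of $E$ over the whole $\bar Z$. It has no zeros on $D$. Indeed, at a point $x$ with $z_j=0$, the field $\xi=z_j\,\partial/\partial z_j$ vanishes, so $\xi\in E(x)$ and $\theta(\xi)=2$.

Thus, for small $r_0>0$, the section $\theta$ has no zeros where $r\leqslant r_0$. In particular, $r|_Z$ has no critical points there, and $Z$ deformation retracts onto the compact manifold $K:=Z\cap\{r\geqslant r_0\}$. A metric turns $-\theta$ into a section of $E$ with all zeros inside $K$. Over $K$, where $E=TZ$, this section is a vector field pointing outwards along $\partial K$. By the Poincar\'e--Hopf theorem, its total index is $e(K)=e(Z)$. Together with (\ref{eqsmooth}), this proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}.2}
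For an integer function $m$, linear on the cones of $\Sigma$, set $\lambda(m):=\sum_lm(l)[D_l]\in H^2(X)$. If $f$ is Newtonian, then $\lambda_i$ is the restriction of $\lambda(m_i)$ to $\bar V_{i-1}$. Since $\bar V_i$ is the zero divisor of a section of $L_i$, we have $[\bar V_i]=\lambda(m_i)\cdot[\bar V_{i-1}]$. So the right hand side of Theorem \ref{thchern} equals
\begin{equation}\label{eqX}
\int_X\frac{\lambda(m_k)}{1+\lambda(m_k)}\cdots\frac{\lambda(m_1)}{1+\lambda(m_1)}.
\end{equation}

It remains to see that multiplication by $\lambda(m)$ is the operator $\delta m$. This is standard (\cite{fs}, \cite{katz}), and we recall the reason. To a class $\gamma\in H_{2j}(X)$, assign the fan with the weights $\gamma\cdot[\bar O_\sigma]$, where $O_\sigma$ is the orbit of a $j$-dimensional cone $\sigma$. Characters have principal divisors, so $\lambda(m_\tau)=0$ in the notation of (\ref{eqcorner}). Hence
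$$\lambda(m)\cdot\gamma\cdot[\bar O_\tau]=\sum_l(m-m_\tau)(l)\ \gamma\cdot[D_l]\cdot[\bar O_\tau].$$
The terms with $l\in\tau$ vanish. For the other $l$, the product $[D_l]\cdot[\bar O_\tau]$ is $[\bar O_{\tau+\R_+l}]$ if this cone belongs to $\Sigma$, and $0$ otherwise. So the sum is exactly (\ref{eqcorner}). Starting from $\gamma=[X]$, we see that (\ref{eqX}) equals the first term of (\ref{eqmain}), monomial by monomial.\hfill$\square$

\section{Discussion}\label{sdisc}

\subsection{The Newtonian assumption} It is explained in \cite[Remark 4.8]{e24} that the recursion would extend to non-Newtonian SCIs, given a positive answer to a question on their components \cite[Question 1.6]{e24}. Theorem \ref{thchern} holds regardless of the answer. The Newtonian property only ensures that the bundles $L_i$ come from $X$, so that their intersection numbers can be read off from fans in $\R^n$. For the same reason, (\ref{eqmain}) does not depend on how $m_i$ is extended beyond $F_{i-1}$.

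\subsection{The classical case} For generic polynomials with given Newton polytopes, the $m_i$ are their support functions, and the monomials in (\ref{eqX}) are their mixed volumes. So Section \ref{seuler} has the BKK formula as a special case, and does not use it as an input.

\end{document}
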